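# On symplectic fillings of random planar open books

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the contact structure supported by a random planar open book is symplectically fillable. Suppose the page has at least four boundary components and the monodromy is a long product of random Dehn twists, each right-handed with probability $p$. We show that there is a threshold $p_c$, strictly between $1/2$ and $1$, such that the structure is overtwisted for $p<1/2$, tight but not weakly fillable for $1/2<p<p_c$, and Stein fillable for $p>p_c$, in each case with probability tending to $1$ exponentially fast. For a symmetric random walk, the structure is tight with probability bounded away from zero, but fillable with exponentially small probability.

## 1. Introduction

Many contact 3-manifolds arise as boundaries of symplectic 4-manifolds, and such boundaries are always tight ([Gro85], [Eli90]). The converse is false. Etnyre–Honda [EH02] found the first tight contact structures with no weak symplectic filling, Lisca–Stipsicz [LS04] found infinite families on circle bundles, and Baldwin–Etnyre [BE13] found universally tight examples on hyperbolic manifolds. Each of these examples was built for the purpose. This leads to a question of frequency: is a tight structure without a filling an exception, or is it typical?

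Open books give a way to make the question precise, since one may fix a page and choose the monodromy by a random walk. Malyutin [Mal12] and Ito [Ito15] showed that such a monodromy has fractional Dehn twist coefficients of large absolute value, and Ito deduced that the resulting manifold is hyperbolic. As far as we know, the probability of fillability in these models has not been determined.

For planar pages, work of Wendl [Wen10] and Niederkrüger–Wendl [NW11] turns fillability into a factorization problem. Plamenevskaya–Van Horn-Morris [PV10] used this, together with the abelianization of the mapping class group, to classify and obstruct fillings. We will see that the abelianization does not detect the non-fillability of a typical tight structure.

### 1.1. Random planar open books

Throughout, $P$ is a compact planar surface with $b\geq4$ boundary components, and $\mathrm{Mod}(P)$ is its mapping class group relative to the boundary. We write $\tau_c$ for the right-handed Dehn twist about $c$, and $\xi_\phi$ for the contact structure supported by the open book $(P,\phi)$. A sequence of events holds *with high probability* if, for some $\kappa>0$ and all large $N$, the $N$-th event has probability at least $1-e^{-\kappa N}$.

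Fix a finite set $S$ of homotopically nontrivial simple closed curves whose twists generate $\mathrm{Mod}(P)$, and a probability measure $\nu$ on $S$ with full support. For $p\in[0,1]$, the *walk with bias $p$* is
$$\phi_N=s_1s_2\cdots s_N,$$
where the steps $s_j$ are independent. Each step is obtained by choosing $c\in S$ according to $\nu$ and then taking $\tau_c$ with probability $p$, or $\tau_c^{-1}$ with probability $1-p$. Our main result is the following.

**Theorem 1.1.** *There is a number $p_c=p_c(P,S,\nu)$, with $1/2<p_c<1$, such that the walk with bias $p$ has the following properties with high probability.*

*(A) If $p<1/2$, then $\xi_{\phi_N}$ is overtwisted.*

*(B) If $1/2<p<p_c$, then $\xi_{\phi_N}$ is tight, but is not weakly symplectically fillable.*

*(C) If $p>p_c$, then $\xi_{\phi_N}$ is Stein fillable.*

The unbiased case can be treated for any step distribution. By a *symmetric walk* we mean a product $\phi_N=s_1\cdots s_N$ of independent steps with a common law $\mu$, where $\mu(g)=\mu(g^{-1})$ and the support of $\mu$ is a finite generating set of $\mathrm{Mod}(P)$.

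**Theorem 1.2.** *For a symmetric walk, $\liminf_N\mathbb P(\xi_{\phi_N}\text{ is tight})>0$, while with high probability $\xi_{\phi_N}$ is not weakly fillable. In particular, conditioned on being tight, $\xi_{\phi_N}$ is weakly fillable with exponentially small probability.*

**Remark 1.3.**

1. The bound $b\geq 4$ is sharp. If the page is an annulus or a pair of pants, tightness and Stein fillability are equivalent (cf. [EO08]).
2. Planarity matters as well. By Honda–Kazez–Matić [HKM08], a pseudo-Anosov monodromy with connected binding and fractional Dehn twist coefficient at least $1$ supports a weakly fillable structure. In regime (B), all fractional Dehn twist coefficients grow linearly in $N$.
3. We do not compute $p_c$, we do not treat $p=p_c$, and we prove nothing about pages of positive genus.

### 1.2. Powers and commutators

Call a mapping class *positive* if it is a product, possibly empty, of right-handed Dehn twists. The open book $(P,\phi^m)$ is the $m$-fold cyclic cover of $(P,\phi)$ branched along the binding. One might hope that these covers eventually become fillable, or that the obstruction in (B) is homological. Our last result addresses both possibilities.

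**Theorem 1.4.** *Consider the walk with bias $p$.*

*(A) There is $p_0\in(1/2,p_c]$ such that, for $1/2<p<p_0$, with high probability $\xi_{\phi_N^m}$ is tight and not weakly fillable for all $m\geq1$ simultaneously.*

*(B) For every $p>1/2$ and $\theta>0$, with high probability $\phi_N$ is the product of at most $\theta N$ commutators and a positive mapping class.*

So throughout regime (B) of Theorem 1.1, the image of $\phi_N$ in the abelianization is the image of a positive class.

### 1.3. Strategy

Let $\Delta$ be the product of the boundary twists. We measure the failure of $\phi$ to be positive by the least $k$ for which $\Delta^k\phi$ is positive. Like the fractional Dehn twist coefficients, this number changes by a bounded amount when one step of the walk is changed. All of these quantities are therefore concentrated about their means, and we show that the means are strictly monotone in $p$. This produces a sharp threshold for tightness, which symmetry places at $1/2$, and a sharp threshold $p_c$ for fillability.

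The main point is that $p_c>1/2$. For an unbiased walk, a positive factorization of $\phi_N$ would have few factors. Capping off $P$ to a sphere with four punctures carries such a factorization to a free group, where it forces nearly all letters of a random word to cancel in a non-crossing pattern. Non-amenability makes this exponentially unlikely.

For the simple random walk on a free group, the linear growth of the number of uncancelled letters is due to Gadgil–Krishnapur [GK23]. We need a version for general steps which is uniform over all powers of the word. The pairing of subwords used for Theorem 1.4(B) is familiar from the study of commutator length of random words, as in Calegari–Maher [CM15].

## 2. Background

In this section we recall the results on planar open books and the probabilistic inequalities that we will use.

### 2.1. Symplectic fillings of planar open books

**Definition 2.1.** A compact symplectic manifold $(W,\omega)$ is a *weak symplectic filling* of a closed co-oriented contact 3-manifold $(M,\xi)$ if $\partial W=M$ as oriented manifolds and $\omega|_\xi>0$. A *Stein filling* is a Stein domain whose boundary, with its field of complex tangencies, is $(M,\xi)$.

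**Theorem 2.2** ([Wen10], [NW11], [LP01], [AO01]). *For an open book $(P,\phi)$ with planar page, the following are equivalent: $\xi_\phi$ is weakly fillable; $\xi_\phi$ is Stein fillable; $\phi$ is positive.*

### 2.2. The positive order

Write $\phi\leq\psi$ if $\phi^{-1}\psi$ is positive. The positive classes form a conjugation-invariant monoid, so this relation is transitive and is preserved by multiplication on either side.

Label the boundary components $\partial_0,\dots,\partial_n$, where $n=b-1\geq3$. Let $\tau_i$ be the twist about $\partial_i$, and put $\Delta=\tau_0\tau_1\cdots\tau_n$. This element is central.

**Lemma 2.3.** *For every $\phi\in\mathrm{Mod}(P)$ there is an integer $K$ with $\Delta^{-K}\leq\phi\leq\Delta^K$.*

*Proof.* The group $\mathrm{Mod}(P)$ is generated by the $\tau_i$ and the standard twists $\tau_{ij}$ about curves enclosing $\partial_i$ and $\partial_j$, for $1\leq i<j\leq n$. With a suitable ordering of the factors, these satisfy the generalized lantern relation
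$$\tau_0(\tau_1\cdots\tau_n)^{n-2}=\prod_{i<j}\tau_{ij}$$
(cf. [PV10], [FM12]). Hence each generator $g$ satisfies $1\leq g\leq\Delta^{n-2}$, and the lemma follows by writing $\phi$ as a word in the generators. ∎

Whenever a walk is under discussion, $K\geq1$ denotes an integer for which $\Delta^{-K}\leq s\leq\Delta^K$ for every possible step $s$.

Capping off all boundary components except $\partial_0$ and $\partial_i$ gives a homomorphism from $\mathrm{Mod}(P)$ to the mapping class group $\mathbb Z$ of the annulus. Let $\ell$ be the sum of these $n$ homomorphisms. Then $\ell(\tau_c)$ is the number of boundary components that $c$ separates from $\partial_0$, so $\ell(\tau_c)\geq1$ for every nontrivial $c$. Consequently,
$$\text{a positive class }\phi\text{ is a product of at most }\ell(\phi)\text{ right-handed twists.}\tag{1}$$

**Definition 2.4.** The *defect* of $\phi$ is $d(\phi)=\min\{k\in\mathbb Z\mid \Delta^k\phi\text{ is positive}\}$.

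The set in question is nonempty by Lemma 2.3, and it is bounded below because $\ell(\Delta)>0$. Notice that $d(1)=0$ and $d(\phi\psi)\leq d(\phi)+d(\psi)$. By Theorem 2.2, $\xi_\phi$ is weakly fillable, or equivalently Stein fillable, exactly when $d(\phi)\leq0$.

**Definition 2.5.** A *gauge* is a function $f\colon\mathrm{Mod}(P)\to\mathbb R$ such that $f(\Delta\phi)=f(\phi)+1$, and $f(\phi)\leq f(\psi)$ whenever $\phi\leq\psi$.

For example, $-d$ is a gauge.

### 2.3. Fractional Dehn twist coefficients

Let $c_i(\phi)$ denote the fractional Dehn twist coefficient of $\phi$ at $\partial_i$, as defined in [HKM07]. It is the translation number for an action of $\mathrm{Mod}(P)$ on $\mathbb R$ in which $\tau_i$ acts as the unit translation and no right-handed twist moves any point downward (cf. [IK17]). The other boundary twists are central and have translation number zero. Thus each $c_i$ is a gauge, and $c_i(\phi^m)=m\,c_i(\phi)$ for all $m\in\mathbb Z$.

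**Theorem 2.6.** *Let $(P,\phi)$ be a planar open book.*

1. ([HKM07]) *If $c_i(\phi)<0$ for some $i$, then $\xi_\phi$ is overtwisted.*
2. ([IK15]) *If $c_i(\phi)>1$ for every $i$, then $\xi_\phi$ is tight.*

### 2.4. Two probabilistic estimates

McDiarmid's inequality [McD89] concerns a function $F$ of $N$ independent random variables which changes by at most $C$ when one variable is changed. It says that $\mathbb P(|F-\mathbb EF|\geq t)\leq2\exp(-2t^2/(C^2N))$. We use it without comment for sums of bounded independent variables.

If $x$ and $y$ both lie between $\Delta^{-K}$ and $\Delta^K$, then $uxv\leq\Delta^{2K}uyv$ for all $u,v$. So any gauge $f$ satisfies
$$|f(uxv)-f(uyv)|\leq2K,\tag{2}$$
and therefore
$$\mathbb P\big(|f(\phi_N)-\mathbb Ef(\phi_N)|\geq t\big)\leq2\exp\!\Big(-\frac{t^2}{2K^2N}\Big).\tag{3}$$

The second estimate is Kesten's theorem [Kes59]. If $\bar\mu$ is a symmetric probability measure whose support generates a non-amenable countable group $G$, then convolution by $\bar\mu$ has norm $\rho<1$ on $\ell^2(G)$. Suppose $X_1,\dots,X_k$ are independent with law $\bar\mu$, and $g_0,\dots,g_k\in G$ are fixed. Then
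$$\mathbb P(g_0X_1g_1\cdots X_kg_k=1)\leq\rho^k.\tag{4}$$
Indeed, this probability is a matrix coefficient of a product of unitary operators and $k$ copies of the convolution operator.

## 3. Proof of Theorems 1.1 and 1.2

We treat tightness, non-fillability, and the threshold separately. Expectation for the walk with bias $p$ is denoted $\mathbb E_p$.

### 3.1. Tightness

Write $\Delta$ as a word in the twists $\tau_c^{\pm1}$, $c\in S$, and delete the negative letters. We obtain curves $e_1,\dots,e_r\in S$ with
$$\tau_{e_1}\cdots\tau_{e_r}\geq\Delta.\tag{5}$$
Put $\alpha=\nu(e_1)\cdots\nu(e_r)>0$.

**Lemma 3.1.** *Let $f$ be a gauge. For $0<p<1$,*
$$\alpha\,\lfloor N/r\rfloor\,\min(p,1-p)^{r-1}\;\leq\;\frac{d}{dp}\,\mathbb E_pf(\phi_N)\;\leq\;2KN.$$

*Proof.* Let $D_j$ be the increase in $f(\phi_N)$ when the sign of the $j$-th step is changed from negative to positive. The expectation is a polynomial in $p$, with derivative $\sum_j\mathbb E_pD_j$. We have $0\leq D_j\leq2K$, by monotonicity and (2). This gives the upper bound.

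For the lower bound, choose $\lfloor N/r\rfloor$ disjoint blocks of $r$ consecutive steps, and consider one of them. With probability $\alpha$ its curves are $e_1,\dots,e_r$. Condition on this event and on all steps outside the block. Let $f_t$ be the value of $f(\phi_N)$ when the first $t$ signs in the block are positive and the others are negative. The block is at most $1$ when all its signs are negative, and at least $\Delta$ when all are positive. Hence $f_r-f_0\geq1$.

At the $t$-th position of the block, $D_j$ equals $f_t-f_{t-1}$ for one particular choice of the other $r-1$ signs. That choice has probability at least $\min(p,1-p)^{r-1}$. Summing over $t$, the block contributes at least $\alpha\min(p,1-p)^{r-1}$ to the derivative. ∎

**Proposition 3.2.** *If $p<1/2$, then with high probability $\xi_{\phi_N}$ is overtwisted. If $p>1/2$, then there is $\gamma>0$ such that with high probability $c_i(\phi_N)\geq\gamma N$ for all $i$, and $\xi_{\phi_N}$ is tight.*

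*Proof.* When $p=1/2$, the elements $\phi_N$ and $\phi_N^{-1}$ have the same law, so $\mathbb E_{1/2}\,c_i(\phi_N)=0$. Integrate the lower bound of Lemma 3.1. For some $\gamma=\gamma(p)>0$ and all large $N$, we get $\mathbb E_p\,c_i(\phi_N)\geq2\gamma N$ if $p>1/2$, and $\mathbb E_p\,c_i(\phi_N)\leq-2\gamma N$ if $p<1/2$. Now apply (3) with $t=\gamma N$, followed by Theorem 2.6. ∎

### 3.2. Non-fillability

Cap off four boundary components of $P$ with once-punctured disks, and the rest with disks. This gives a surjection
$$\pi\colon\mathrm{Mod}(P)\to F$$
onto the pure mapping class group of the sphere with four punctures. The group $F$ is free on two twists $x,y$, and every nontrivial right-handed twist in $F$ is conjugate to $x$, $y$, or $(xy)^{-1}$ (cf. [FM12]).

For $g\in F$, let $\|g\|$ be the least number of conjugates of the letters $x^{\pm1},y^{\pm1}$ whose product is $g$. Then $\pi(\Delta)=1$, and $\|\pi(\tau_c)\|\leq2$ for every $c$. By (1),
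$$\Delta^k\phi\text{ positive}\quad\Longrightarrow\quad\|\pi(\phi)\|\leq2\big(k\,\ell(\Delta)+\ell(\phi)\big).\tag{6}$$

A word represents $1\in F$ exactly when its letters can be matched in mutually inverse pairs so that no two pairs cross. The next lemma is well known (see [BGKM16]), and we include the short proof.

**Lemma 3.3.** *From any word representing $g\in F$ one can delete at most $\|g\|$ letters to obtain a word representing $1$.*

*Proof.* The claim is clear for a word written as a product of $\|g\|$ conjugates of letters. So it suffices to show that inserting or removing an adjacent pair $zz^{-1}$ does not increase the number of deletions needed. For insertion this is immediate.

For removal, fix a set of deletions and a non-crossing matching of the surviving letters. If both or neither of $z,z^{-1}$ is deleted, we simply discard the pair. If exactly one is deleted, we discard the pair and delete the partner of the other letter. The remaining letters are still matched without crossings. ∎

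**Proposition 3.4.** *For a symmetric walk there is $\varepsilon>0$ such that, with high probability,*
$$\|\pi(\phi_N)^m\|\geq\varepsilon mN\qquad\text{for all }m\geq1.$$

*Proof.* For each possible step $s$, fix a nonempty word $u(s)$ representing $\pi(s)$, and let $L$ bound the lengths of these words. Let $\Omega$ be the finite set of elements of $F$ of word length at most $L$. The image of the step distribution is symmetric and its support generates $F$, so (4) holds for some $\rho\in(0,1)$.

Let $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$. Choose $\theta\in(0,1/2)$ so small that
$$e^{H(\theta)}\,(|\Omega|/\rho)^{\theta}\,\rho\leq\sqrt\rho,\tag{7}$$
and set $\varepsilon=\theta/(3L)$ and $R=32L$. We take $N\geq R$ large.

Let $w=u(s_1)\cdots u(s_N)$. Divide the $N$ steps into $R$ consecutive *blocks*, each with at most $2N/R$ steps. The word $w^m$ then consists of $m$ copies of $w$ and $mR$ blocks, and it has at least $mN$ letters.

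Suppose that $\|\pi(\phi_N)^m\|<\varepsilon mN$ for some $m$. By Lemma 3.3 we may delete fewer than $\varepsilon mN$ letters from $w^m$ and match the survivors without crossings. We will deduce that an event of exponentially small probability occurs, and this event will not depend on $m$.

*Step 1: cutting $w^m$ into pieces.* Suppose two distinct blocks $X$ and $Y$ are joined by at least one matched pair. Let $I\subset X$ and $J\subset Y$ be the shortest intervals of letters containing the ends of all pairs joining $X$ to $Y$. These pairs are nested. A surviving letter of $I\cup J$ either belongs to one of them or lies between the outermost and the innermost, and so its partner also lies in $I\cup J$. We call $I\cup J$ a *piece*. Distinct pieces are disjoint.

In each block, the letters not yet assigned to a piece form several maximal intervals, which we also call pieces. A surviving letter in such an interval is matched within its block. Its partner lies in the same interval, since otherwise the pair would cross a pair leaving the block.

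Thus the pieces partition the letters of $w^m$, and each piece represents $1$ after its deletions. A simple graph on $V$ linearly ordered vertices whose edges do not cross is outerplanar, and so has at most $2V$ edges. Hence there are at most $2mR$ pieces of the first kind and at most $5mR$ of the second.

*Step 2: choosing a piece.* Call a piece *repeated* if it joins the same block in two different copies of $w$. Two given copies are joined by at most one repeated piece, since two such pieces would cross. By the outerplanar bound, at most $2m$ pairs of copies are joined at all. So the repeated pieces contain at most
$$2m\cdot2L\cdot\frac{2N}{R}=\frac{mN}{4}$$
letters in total. The pieces with fewer than $N/(28R)$ letters also contain at most $mN/4$ letters in total.

The remaining pieces therefore contain at least $mN/2$ letters. One of them has $q\geq N/(28R)$ letters, of which at most $2\varepsilon q$ are deleted.

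*Step 3: the probability estimate.* Since the chosen piece is not repeated, it meets one interval, or two disjoint intervals, of steps in $\{1,\dots,N\}$. If it meets $t$ steps, then $q\leq Lt$, so $t\geq t_0:=N/(28RL)$.

Call one of these steps *damaged* if it contains a deleted letter or lies only partly in the piece. For large $N$, the number of damaged steps is at most $2\varepsilon Lt+4\leq\theta t$. An undamaged step $s_j$ contributes $\pi(s_j)$ to the piece, and a damaged step contributes an element of $\Omega$.

We have shown that the following data exist:

- an ordered pair of disjoint intervals in $\{1,\dots,N\}$, one possibly empty, of total length $t\geq t_0$;
- a set of $k\leq\theta t$ indices in these intervals;
- an element of $\Omega$ for each of these $k$ indices,

such that the product of the $\pi(s_j)$ over the two intervals, with the $k$ prescribed substitutions, is $1$. For fixed data, the $t-k$ remaining factors are independent, so this has probability at most $\rho^{t-k}$ by (4). Moreover,
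$$\sum_{k\leq\theta t}\binom tk|\Omega|^k\rho^{t-k}\leq\Big(e^{H(\theta)}(|\Omega|/\rho)^\theta\rho\Big)^t\leq\rho^{t/2}$$
by (7). Summing over the intervals, the probability that such data exist is at most $(N+1)^4\rho^{t_0/2}$, which is exponentially small in $N$. ∎

**Proposition 3.5.** *For a symmetric walk there is $\eta>0$ such that, with high probability, $d(\phi_N^m)\geq\eta mN$ for all $m\geq1$.*

*Proof.* Let $\varepsilon$ be as in Proposition 3.4. The number $\ell(\phi_N)$ is a sum of bounded independent variables of mean zero, so $\ell(\phi_N)\leq\varepsilon N/4$ with high probability. Suppose this inequality and the conclusion of Proposition 3.4 both hold. Applying (6) to $\phi_N^m$, with $k=d(\phi_N^m)$, gives
$$\varepsilon mN\leq2k\,\ell(\Delta)+\varepsilon mN/2.$$
So we may take $\eta=\varepsilon/(4\ell(\Delta))$. ∎

### 3.3. The threshold

*Proof of Theorem 1.1.* The sequence $\mathbb E_p\,d(\phi_N)$ is subadditive, and $|d(\phi_N)|\leq KN$. So the limit
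$$\delta(p)=\lim_{N\to\infty}\frac1N\,\mathbb E_p\,d(\phi_N)$$
exists. Lemma 3.1, applied to the gauge $-d$, shows that for $p<p'$ we have
$$0<\frac\alpha r\int_p^{p'}\min(u,1-u)^{r-1}\,du\;\leq\;\delta(p)-\delta(p')\;\leq\;2K(p'-p).$$
Thus $\delta$ is continuous and strictly decreasing on $[0,1]$.

The walk with bias $1/2$ is symmetric, so Proposition 3.5 gives $\delta(1/2)\geq\eta>0$. When $p=1$, every step is positive, and each block of $r$ steps with curves $e_1,\dots,e_r$ is at least $\Delta$, by (5). This gives $\delta(1)\leq-\alpha/r<0$. It follows that $\delta$ has a unique zero $p_c$, and that $1/2<p_c<1$.

By (3), with high probability $d(\phi_N)>0$ when $p<p_c$, and $d(\phi_N)<0$ when $p>p_c$. Theorem 2.2 now gives part (C) and the non-fillability in part (B). Part (A) and the tightness in part (B) are Proposition 3.2. ∎

### 3.4. Symmetric walks

*Proof of Theorem 1.2.* Non-fillability follows from Proposition 3.5 and Theorem 2.2. It remains to bound the probability of tightness from below.

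Choose $h$ so that $\Delta$ is a product of $h$ elements of the support of $\mu$. By symmetry, a product of $h$ steps equals $\Delta$ and $\Delta^{-1}$ with the same probability $\beta>0$. Divide the walk into $\lfloor N/h\rfloor$ blocks of $h$ steps, followed by fewer than $h$ leftover steps. Call a block *special* if its product is $\Delta^{\pm1}$. With high probability there are at least $\beta N/h$ special blocks. We condition on a set of special blocks of at least this size.

Since $\Delta$ is central, $\phi_N=\Delta^Z\psi\psi'$. Here $Z$ is a sum of independent uniform signs, one for each special block, $\psi$ is the product of the other blocks, and $\psi'$ is the product of the leftover steps. The element $\psi$ is independent of $Z$. It is a product of at most $N$ independent, identically distributed, symmetric factors, each lying between $\Delta^{-hK}$ and $\Delta^{hK}$.

Hence $\mathbb Ec_i(\psi)=0$. By (3), there is a constant $A$, independent of $N$ and of the conditioning, such that with probability at least $1/2$ we have $c_i(\psi)\geq-A\sqrt N$ for all $i$. By the central limit theorem, the probability that $Z>A\sqrt N+hK+1$ is bounded away from zero for large $N$.

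When both of these independent events occur,
$$c_i(\phi_N)\geq Z+c_i(\psi)-hK>1$$
for all $i$, and $\xi_{\phi_N}$ is tight by Theorem 2.6. ∎

## 4. Powers and commutators

We now prove the two parts of Theorem 1.4. The first transfers Proposition 3.5 to walks with small bias.

*Proof of Theorem 1.4(A).* By Proposition 3.5 there is $\kappa>0$ such that, for the walk with bias $1/2$ and large $N$, the event that some $\phi_N^m$ with $m\geq1$ is positive has probability at most $e^{-\kappa N}$. If $p>1/2$, any given sequence of $N$ steps is at most $(2p)^N$ times as likely with bias $p$ as with bias $1/2$. So the same event has probability at most $(2pe^{-\kappa})^N$ with bias $p$.

Put $p_0=\min(p_c,e^\kappa/2)$. For $1/2<p<p_0$, with high probability no positive power of $\phi_N$ supports a weakly fillable structure. On the other hand, Proposition 3.2 gives $c_i(\phi_N^m)=m\,c_i(\phi_N)>1$ for all $i$ and all $m\geq1$, with high probability. So all of these structures are tight. ∎

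The second part shows that the absence of crossings in the matching of Proposition 3.4 is essential. If long subwords may be paired in any pattern, at the cost of one commutator per pair, then nearly everything cancels.

*Proof of Theorem 1.4(B).* We couple the walk $\phi_N$ with bias $p$ to a walk $\psi_N$ with bias $1/2$. The two walks use the same curves and the same independent variables $U_j$, uniform in $[0,1]$. The $j$-th step of $\phi_N$ is positive when $U_j\leq p$, and that of $\psi_N$ is positive when $U_j\leq1/2$. Each step of $\phi_N$ is then at least the corresponding step of $\psi_N$.

With probability $\alpha(p-1/2)^r$, a given block of $r$ steps has curves $e_1,\dots,e_r$, all signs positive in $\phi_N$, and all signs negative in $\psi_N$. By (5), each such block gains a factor of $\Delta$. So for some $\gamma>0$, with high probability
$$\phi_N\geq\Delta^{\lceil\gamma N\rceil}\psi_N.\tag{8}$$

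Fix an odd integer $h>1/\theta$. Divide the word defining $\psi_N$ into blocks of $h$ steps and fewer than $h$ leftover steps. There are finitely many possible blocks. Each differs from its formal inverse, because $h$ is odd, and the two have the same probability. So with high probability we can form disjoint pairs of mutually inverse blocks which cover all but at most $\gamma N/K$ of the steps.

Removing one such pair costs one commutator, since
$$v_1\,u\,v_2\,u^{-1}v_3=\big(v_1[u,v_2]v_1^{-1}\big)\,v_1v_2v_3,\qquad[u,v_2]=uv_2u^{-1}v_2^{-1}.$$
After removing all the pairs we have $\psi_N=\chi\psi'$. Here $\chi$ is a product of at most $N/(2h)\leq\theta N$ commutators, and $\psi'$ is a product of at most $\gamma N/K$ steps. Thus $\psi'\geq\Delta^{-\lceil\gamma N\rceil}$, and (8) gives $\phi_N\geq\chi$. That is, $\phi_N$ is $\chi$ times a positive class. ∎

Theorem 1.4(A) concerns only biases near $1/2$. It would be interesting to know whether $p_0$ may be taken equal to $p_c$, or whether there is a range of biases in which a random open book is not fillable but one of its cyclic branched covers is.

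## References

[AO01] S. Akbulut and B. Ozbagci, *Lefschetz fibrations on compact Stein surfaces*, Geom. Topol. 5 (2001).

[BE13] J. Baldwin and J. Etnyre, *Admissible transverse surgery does not preserve tightness*, Math. Ann. 357 (2013).

[BGKM16] M. Brandenbursky, Ś. Gal, J. Kędra and M. Marcinkowski, *The cancellation norm and the geometry of bi-invariant word metrics*, Glasg. Math. J. 58 (2016).

[CM15] D. Calegari and J. Maher, *Statistics and compression of scl*, Ergodic Theory Dynam. Systems 35 (2015).

[EH02] J. Etnyre and K. Honda, *Tight contact structures with no symplectic fillings*, Invent. Math. 148 (2002).

[Eli90] Y. Eliashberg, *Filling by holomorphic discs and its applications*, in Geometry of low-dimensional manifolds 2, Cambridge Univ. Press, 1990.

[EO08] J. Etnyre and B. Ozbagci, *Invariants of contact structures from open books*, Trans. Amer. Math. Soc. 360 (2008).

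[FM12] B. Farb and D. Margalit, *A primer on mapping class groups*, Princeton Univ. Press, 2012.

[GK23] S. Gadgil and M. Krishnapur, *Random words in free groups, non-crossing matchings and RNA secondary structures*, Indian J. Pure Appl. Math. (2023).

[Gro85] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985).

[HKM07] K. Honda, W. Kazez and G. Matić, *Right-veering diffeomorphisms of compact surfaces with boundary*, Invent. Math. 169 (2007).

[HKM08] K. Honda, W. Kazez and G. Matić, *Right-veering diffeomorphisms of compact surfaces with boundary II*, Geom. Topol. 12 (2008).

[IK15] T. Ito and K. Kawamuro, *Overtwisted discs in planar open books*, Internat. J. Math. 26 (2015).

[IK17] T. Ito and K. Kawamuro, *Essential open book foliations and fractional Dehn twist coefficient*, Geom. Dedicata 187 (2017).

[Ito15] T. Ito, *On a structure of random open books and closed braids*, Proc. Japan Acad. Ser. A 91 (2015).

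[Kes59] H. Kesten, *Full Banach mean values on countable groups*, Math. Scand. 7 (1959).

[LP01] A. Loi and R. Piergallini, *Compact Stein surfaces with boundary as branched covers of $B^4$*, Invent. Math. 143 (2001).

[LS04] P. Lisca and A. Stipsicz, *Tight, not semi-fillable contact circle bundles*, Math. Ann. 328 (2004).

[Mal12] A. Malyutin, *Quasimorphisms, random walks, and transient subsets in countable groups*, J. Math. Sci. 181 (2012).

[McD89] C. McDiarmid, *On the method of bounded differences*, in Surveys in combinatorics, Cambridge Univ. Press, 1989.

[NW11] K. Niederkrüger and C. Wendl, *Weak symplectic fillings and holomorphic curves*, Ann. Sci. Éc. Norm. Supér. 44 (2011).

[PV10] O. Plamenevskaya and J. Van Horn-Morris, *Planar open books, monodromy factorizations and symplectic fillings*, Geom. Topol. 14 (2010).

[Wen10] C. Wendl, *Strongly fillable contact manifolds and J-holomorphic foliations*, Duke Math. J. 151 (2010).
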